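\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Conjugate points along Kolmogorov flows]{A short proof of the existence of conjugate points along Kolmogorov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drivas, Misio{\l}ek, Shi and Yoneda proved that on every rectangular flat torus an infinite family of cellular Kolmogorov flows has conjugate points. We derive their theorem from a one-line identity: displacing the stream function along a translate of the flow itself changes it, to first order, by a single sine wave. If the cells are more than $\sqrt3$ times as long as they are wide, this displacement lowers the kinetic energy and forces a conjugate point. No curvature is computed. A second short argument, in which rows of cells slide past each other, removes the restriction on the shape of the cells.
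\end{abstract}

\maketitle

\section{Introduction}

In Arnold's description \cite{arn}, an ideal fluid filling a domain $M$ moves along a geodesic of the kinetic energy metric on the group of volume-preserving diffeomorphisms of $M$. A conjugate point on such a geodesic is a configuration at which infinitesimally close motions, released from the same particle positions, meet again. Arnold asked for such points along Kolmogorov flows, the steady flows on a flat torus whose stream functions are eigenfunctions of the Laplacian \cite[Problem 1970-6]{arnP}. The basic cellular examples are
\begin{equation}\label{eq:psi}
\psi(x,y)=-\cos(n\alpha x)\cos(my)
\quad\text{on}\quad
\mathbb{T}^2_\alpha=(\mathbb{R}/\tfrac{2\pi}{\alpha}\mathbb{Z})\times(\mathbb{R}/2\pi\mathbb{Z}),
\qquad \alpha>0,\quad n,m\in\mathbb{Z}.
\end{equation}

Misio{\l}ek \cite{mis2} found a conjugate point for $\alpha=1$ and $(n,m)=(6,2)$. His method reduces the problem to finding a test field on which a certain quadratic form has the right sign. Drivas, Misio{\l}ek, Shi and Yoneda \cite[Theorem 2]{dmsy} extended the result to all $\alpha$ and all $(n,m)$ obeying one of the two inequalities \eqref{eq:dmsy} below. They derive the criterion from the Gauss--Codazzi equations and test it on a sheared copy of $\psi$, which takes a long computation. On the square torus, Preston \cite[Theorem 18]{pre} added the pairs $(n,1)$ with $n\ge2$ and three others. Le Brigant and Preston \cite{lbp} then obtained all positive pairs on that torus. Their proof has three cases and uses test functions of three to five terms, found numerically and evaluated with computer algebra.

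The purpose of this note is to prove the theorem of \cite{dmsy} with almost no calculation. First, we obtain Misio{\l}ek's criterion for eigenfunctions by writing down the energy of an explicit competing path. Next, we test it on a \emph{translate} of $\psi$. The resulting variation of $\psi$ is again an eigenfunction, so the sign of the quadratic form is read off by comparing two eigenvalues. This proves the theorem in a strictly larger range of parameters and bounds the first conjugate time. The only results taken from the literature are the smoothness and the Fredholm property of the exponential map.

Finally, we show that \eqref{eq:psi} has a conjugate point for every $\alpha$ whenever $nm\neq0$. This last argument is not needed for the theorem of \cite{dmsy}. It gives a proof by hand, without cases, of the existence theorem of \cite{lbp}, and extends it to all rectangular tori.

\section{The $L^2$ metric and its exponential map}\label{sec:exp}

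Let $M=\mathbb{T}^2_\alpha$, fix $s>2$, and let $\mathscr{D}^s_\mu$ be the Hilbert manifold of area-preserving $H^s$ diffeomorphisms of $M$. Its tangent space at the identity $e$ consists of the divergence-free $H^s$ vector fields. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(M)$; both are unchanged by composition on the right with an element of $\mathscr{D}^s_\mu$. Geodesics are the critical points of the energy
\[
\mathcal{E}(\gamma)=\frac12\int_0^T\|\dot\gamma(t)\|^2\,dt
\]
among paths with fixed ends. They solve $\ddot\gamma=-\nabla p\circ\gamma$, which says that the acceleration is orthogonal to $T_\gamma\mathscr{D}^s_\mu$, or equivalently that $\dot\gamma\circ\gamma^{-1}$ solves the Euler equations. We rely on two general facts.

\begin{enumerate}
\item[(i)] (\emph{Smoothness} \cite{ebma,wol}) The geodesic $t\mapsto\exp_e(tu)$ with initial velocity $u$ exists for all time, and $\exp_e:T_e\mathscr{D}^s_\mu\to\mathscr{D}^s_\mu$ is a smooth map with $d\exp_e(0)=\mathrm{Id}$.
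\item[(ii)] (\emph{Fredholm property} \cite{emp}) At every point, $d\exp_e$ is a Fredholm operator of index zero.
\end{enumerate}

The geodesic $\exp_e(tu)$ has a \emph{conjugate point} at time $t>0$ if $d\exp_e(tu)$ is not invertible. By (ii), this happens exactly when a nontrivial Jacobi field vanishes at times $0$ and $t$; we make no other use of (ii). Since invertibility is an open condition, the conjugate times form a closed subset of $\mathbb{R}$.

We also need Jacobi's classical theorem that a geodesic without conjugate points is locally minimizing. For completeness we include the usual proof, which was adapted to fluids in \cite{mis2}.

\begin{lemma}\label{lem:jacobi}
Suppose $\gamma(t)=\exp_e(tu)$, $u\ne0$, has no conjugate point in $(0,T]$. If $\gamma_\varepsilon$ is a smooth variation of $\gamma|_{[0,T]}$ with fixed ends, then $\mathcal{E}(\gamma_\varepsilon)\ge\mathcal{E}(\gamma)$ for all small $\varepsilon$.
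\end{lemma}

\begin{proof}
By the implicit function theorem and compactness of $[0,T]$, for small $\varepsilon$ the equation $\exp_e w(t)=\gamma_\varepsilon(t)$ has a unique solution $w(t)$ near $tu$, smooth in $t$. Uniqueness gives $w(0)=0$ and $w(T)=Tu$.

The geodesic $\tau\mapsto\exp_e(\tau w(t))$, $0\le\tau\le1$, has constant speed $\|w(t)\|$, has energy $\frac12\|w(t)\|^2$, and ends at $\gamma_\varepsilon(t)$. Call its final velocity $W(t)$. Differentiate its energy in $t$ and integrate by parts in $\tau$. Only the endpoint term remains, so
\[
\frac{d}{dt}\,\frac12\|w\|^2=\langle W,\dot\gamma_\varepsilon\rangle\le\|w\|\,\|\dot\gamma_\varepsilon\| .
\]
Thus $\frac{d}{dt}\|w\|\le\|\dot\gamma_\varepsilon\|$ wherever $w\ne0$. Integrating from the last zero of $w$ gives $T\|u\|\le\int_0^T\|\dot\gamma_\varepsilon\|\,dt$. By the Cauchy--Schwarz inequality, $\mathcal{E}(\gamma_\varepsilon)\ge\frac12T\|u\|^2=\mathcal{E}(\gamma)$.
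\end{proof}

\section{A criterion for conjugate points}\label{sec:criterion}

Let $\psi\neq0$ satisfy $-\Delta\psi=\lambda\psi$ on $M$ with $\lambda>0$. Then $u=\nabla^\perp\psi=(-\psi_y,\psi_x)$ is a steady Euler solution, so its flow $\gamma(t)$ is the geodesic $\exp_e(tu)$. On $H^1(M)$ define
\[
Q(f,g)=\langle\nabla f,\nabla g\rangle-\lambda\langle f,g\rangle,\qquad Q(g)=Q(g,g).
\]
The eigenvalue equation says that $Q(\psi,g)=0$ for every $g$.

\begin{thm}[Misio{\l}ek's criterion]\label{thm:criterion}
If $v$ is a smooth divergence-free vector field with $Q(v\cdot\nabla\psi)<0$, then $\gamma$ has a conjugate point no later than
\[
T_*=\frac{\pi\|v\|}{\sqrt{-Q(v\cdot\nabla\psi)}} .
\]
\end{thm}

\begin{remark}
The criterion, and the variation field $\sin(\pi t/T)\,v\circ\gamma$ behind it, are due to Misio{\l}ek \cite{mis2}. The formulation through $Q$ appears in \cite{lbp}, where it is deduced from the index form computed in \cite{pre}. It is also observed in \cite{lbp} that $Q$ agrees with the second variation of the Dirichlet integral under area-preserving maps \cite[Chapter II]{arkh}. The proof below makes this observation the starting point.
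\end{remark}

\begin{proof}
Let $\xi_r$ be the flow of $v$ and put $\psi_r=\psi\circ\xi_{-r}$. Since $\xi_r$ preserves the area form, it pushes $u$ forward to $\nabla^\perp\psi_r$, and $\|\psi_r\|=\|\psi\|$. Together with $Q(\psi,\cdot)=0$, this gives
\begin{equation}\label{eq:dirichlet}
\|\nabla\psi_r\|^2-\|\nabla\psi\|^2=Q(\psi_r)=Q(\psi_r-\psi)=r^2Q(v\cdot\nabla\psi)+O(r^3).
\end{equation}

Fix $T>T_*$ and consider the variation with fixed ends
\[
\gamma_\varepsilon(t)=\xi_{r(t)}\circ\gamma(t),\qquad r(t)=\varepsilon\sin(\pi t/T).
\]
Its Eulerian velocity is $\dot\gamma_\varepsilon\circ\gamma_\varepsilon^{-1}=\dot r\,v+\nabla^\perp\psi_r$. In its energy, the cross term $\dot r\,\langle v,\nabla^\perp\psi_r\rangle$ is the time derivative of a function of $r$, so it integrates to zero. Hence \eqref{eq:dirichlet} yields
\[
\mathcal{E}(\gamma_\varepsilon)-\mathcal{E}(\gamma)
=\frac{\varepsilon^2T}{4}\Big(\frac{\pi^2}{T^2}\|v\|^2+Q(v\cdot\nabla\psi)\Big)+O(\varepsilon^3),
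\]
which is negative for small $\varepsilon\ne0$. By Lemma \ref{lem:jacobi} there is a conjugate time in $(0,T]$. Now let $T\downarrow T_*$.
\end{proof}

\section{Conjugate points along Kolmogorov flows with elongated cells}\label{sec:main}

From now on $\psi$ is the stream function \eqref{eq:psi}. Writing $a=|n|\alpha$ and $b=|m|$, we have $\lambda=a^2+b^2$ and
\begin{equation}\label{eq:grad}
\nabla\psi=(a\sin ax\cos by,\ b\cos ax\sin by).
\end{equation}
The last assertion of the next theorem is Theorem 2 of \cite{dmsy}.

\begin{thm}[Elongated cells]\label{thm:main}
Suppose that $nm\ne0$ and that $a^2>3b^2$ or $b^2>3a^2$. Then the Kolmogorov flow \eqref{eq:psi} has a conjugate point no later than
\begin{equation}\label{eq:time}
\frac{\pi}{ab}\sqrt{\frac{2\lambda}{\lambda-4\min(a,b)^2}} .
\end{equation}
In particular, it has a conjugate point for all $\alpha>0$ and $n,m\in\mathbb{Z}$ with
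\begin{equation}\label{eq:dmsy}
3+11m^2+6m^4+(3-2m^2)n^2\alpha^2\le0
\quad\text{or}\quad
3+11n^2+6n^4+(3-2n^2)m^2\alpha^{-2}\le0 .
\end{equation}
\end{thm}

\begin{remark}
The hypothesis is strictly weaker than \eqref{eq:dmsy}. For instance, it allows $|m|=1$ whenever $n^2\alpha^2>3$. On the square torus these are the pairs $(n,1)$, $n\geq 2$, first treated in \cite{pre}, none of which satisfies \eqref{eq:dmsy}.
\end{remark}

\begin{proof}
Suppose $a^2>3b^2$. Let $v$ be the field $u$ translated by a quarter period in $x$:
\[
v=\nabla^\perp(\sin ax\cos by)=(b\sin ax\sin by,\ a\cos ax\cos by).
\]
By \eqref{eq:grad},
\begin{equation}\label{eq:key}
v\cdot\nabla\psi=ab\,(\sin^2ax+\cos^2ax)\sin by\cos by=\tfrac12ab\sin2by .
\end{equation}
This is an eigenfunction of $-\Delta$ with eigenvalue $4b^2<a^2+b^2=\lambda$. So $Q(v\cdot\nabla\psi)<0$, and Theorem \ref{thm:criterion} gives a conjugate point. The bound \eqref{eq:time} follows from $Q(v\cdot\nabla\psi)=\frac18a^2b^2(4b^2-\lambda)|M|$ and $\|v\|^2=\frac14\lambda|M|$, where $|M|$ is the area of the torus. If $b^2>3a^2$, exchange the roles of $(x,a)$ and $(y,b)$.

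Finally, the first inequality in \eqref{eq:dmsy} implies $2m^2n^2\alpha^2>6m^4$, so that $nm\neq0$ and $a^2>3b^2$. The second implies $2n^2m^2\alpha^{-2}>6n^4$, so that $nm\ne0$ and $b^2>3a^2$.
\end{proof}

\begin{remark}
For $n>0$, the test stream function of \cite{dmsy} is a multiple of $\psi(x+y/a,\,y)$, whereas ours is $\psi(x+\pi/(2a),\,y)$. It is the constant shift that leaves only one frequency in \eqref{eq:key}.
\end{remark}

\section{Conjugate points for cells of arbitrary shape}\label{sec:all}

When the cells are nearly square, the wave in \eqref{eq:key} is too short to lower the energy. Instead we slide alternate rows of cells in opposite directions. This does not change the Dirichlet integral of $\psi$, but it creates corners between the rows, and the corners can be used to decrease the integral. The idea is borrowed from the classical argument with a broken Jacobi field.

\begin{thm}[Arbitrary cells]\label{thm:all}
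For every $\alpha>0$ and all nonzero integers $n,m$, the Kolmogorov flow \eqref{eq:psi} has a conjugate point.
\end{thm}

\begin{remark}
The case $\alpha=1$ is due to Le Brigant and Preston \cite{lbp}, who credit the test function for $(n,m)=(1,1)$ to Drivas. The form $Q$ also arises in the ideal stability theory of planar magnetic equilibria, where its negative directions for cellular patterns correspond to the coalescence instability; see \cite{ls}.
\end{remark}

\begin{proof}
Let $X$ be the closure in $H^1(M)$ of the linear space of functions $v\cdot\nabla\psi$ with $v$ smooth and divergence-free. Since $Q$ is continuous on $H^1(M)$, by Theorem \ref{thm:criterion} it suffices to find $g\in X$ with $Q(g)<0$.

The shear flows $v_N=(a^{-1}\tanh(N\cos by),\,0)$ give $v_N\cdot\nabla\psi=\sin ax\;h_N(\cos by)$, where $h_N(c)=c\tanh(Nc)$. As $N\to\infty$ we have $h_N(c)\to|c|$ and $h_N'(c)\to\operatorname{sgn}c$, pointwise and boundedly on $[-1,1]$. By dominated convergence,
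\[
g_0=\sin ax\,|\cos by|\in X .
\]

The lines $y=y_1,\dots,y_{2b}$ on which $\cos by=0$ cut $M$ into strips. In each strip $-\Delta g_0=\lambda g_0$, and on both of its edges the outward normal derivative of $g_0$ is $-b\sin ax$. Green's formula therefore gives, for every Lipschitz function $g$,
\begin{equation}\label{eq:green}
Q(g_0,g)=-2b\sum_{j=1}^{2b}\int_0^{2\pi/\alpha}g(x,y_j)\sin ax\,dx .
\end{equation}
In particular $Q(g_0)=0$, because $g_0$ vanishes on these lines.

Now take $g_1=\nabla^\perp(\cos2ax\sin by)\cdot\nabla\psi\in X$. By \eqref{eq:grad} we have $g_1(x,y_j)=-2ab\sin2ax\cos ax$. For $g=g_1$ each integrand in \eqref{eq:green} is thus $-ab\sin^22ax$, so $Q(g_0,g_1)>0$. Consequently
\[
Q(g_0-\tau g_1)=-2\tau\,Q(g_0,g_1)+\tau^2Q(g_1)<0
\]
for small $\tau>0$.
\end{proof}

The condition $nm\ne0$ cannot be dropped. If exactly one of $n,m$ is zero, then \eqref{eq:psi} is a parallel shear flow, and these have no conjugate points \cite{mis1}.

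Question 1 of \cite{dmsy} asks about all eigenfunctions that are not unidirectional, and Theorem \ref{thm:all} answers it only for the products \eqref{eq:psi}. Theorem \ref{thm:criterion} alone cannot settle the general case. Indeed, $v\cdot\nabla\psi$ has mean zero, so $Q(v\cdot\nabla\psi)\ge0$ whenever $\lambda$ is the smallest positive eigenvalue. The simplest instance beyond the reach of our argument is the following.

\begin{quest}
Does the flow with stream function $\cos x+\cos y$ on $\mathbb{T}^2_1$ have a conjugate point?
\end{quest}

\begin{thebibliography}{99}

\bibitem{arn}
V.~I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier \textbf{16} (1966), 319--361.

\bibitem{arnP}
V.~I. Arnold, \emph{Arnold's Problems}, Springer, Berlin, 2004.

\bibitem{arkh}
V.~I. Arnold and B.~A. Khesin, \emph{Topological Methods in Hydrodynamics}, 2nd ed., Springer, Cham, 2021.

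\bibitem{dmsy}
T.~D. Drivas, G.~Misio{\l}ek, B.~Shi and T.~Yoneda, \emph{Conjugate and cut points in ideal fluid motion}, Ann. Math. Qu\'ebec \textbf{46} (2022), 207--225; arXiv:2105.11869.

\bibitem{ebma}
D.~G. Ebin and J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970), 102--163.

\bibitem{emp}
D.~G. Ebin, G.~Misio{\l}ek and S.~C. Preston, \emph{Singularities of the exponential map on the volume-preserving diffeomorphism group}, Geom. Funct. Anal. \textbf{16} (2006), 850--868.

\bibitem{lbp}
A.~Le Brigant and S.~C. Preston, \emph{Conjugate points along Kolmogorov flows on the torus}, arXiv:2304.05674.

\bibitem{ls}
D.~W. Longcope and H.~R. Strauss, \emph{The coalescence instability and the development of current sheets in two-dimensional magnetohydrodynamics}, Phys. Fluids B \textbf{5} (1993), 2858--2869.

\bibitem{mis1}
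G.~Misio{\l}ek, \emph{Stability of flows of ideal fluids and the geometry of the group of diffeomorphisms}, Indiana Univ. Math. J. \textbf{42} (1993), 215--235.

\bibitem{mis2}
G.~Misio{\l}ek, \emph{Conjugate points in $\mathscr{D}_\mu(\mathbb{T}^2)$}, Proc. Amer. Math. Soc. \textbf{124} (1996), 977--982.

\bibitem{pre}
S.~C. Preston, \emph{Conjugate point criteria on the area-preserving diffeomorphism group}, arXiv:2206.09537.

\bibitem{wol}
W.~Wolibner, \emph{Un th\'eor\`eme sur l'existence du mouvement plan d'un fluide parfait, homog\`ene, incompressible, pendant un temps infiniment long}, Math. Z. \textbf{37} (1933), 698--726.

\end{thebibliography}

\end{document}
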